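\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ga}{\gamma}

\begin{document}

\title{The guts of nearly fibered knots via cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li-Ye showed that the instanton homology of a knot in the $3$-sphere has dimension two in the top Alexander grading exactly when the guts of the knot is one of three sutured manifolds. This note gives a simpler proof. Passing to a cable and inspecting one coefficient of an Euler characteristic replaces the case analysis on slopes, the Dehn filling argument, and the theory of instanton L-space knots.
\end{abstract}

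\maketitle

\section{Introduction}

Fibered knots in $S^3$ are the knots whose Floer homology has dimension one in the top Alexander grading. This is due to Ghiggini \cite{Ghi} and Ni \cite{Ni} in Heegaard Floer theory and to Kronheimer-Mrowka \cite{KM} in instanton theory. Baldwin-Sivek \cite{BSnearly} named the knots for which the dimension is two, and classified those of genus one in the Heegaard Floer setting. We use the instanton form of their definition.

\begin{defn}
A knot $K\subset S^3$ is {\bf nearly fibered} if $\dim KHI(S^3,K,g(K))=2$.
\end{defn}

Li-Ye \cite{LY} characterized these knots by means of a construction of Agol-Zhang \cite{AZ}. Call a product annulus {\bf non-trivial} if it is incompressible and not parallel to a suture. Consider two sutured manifold decompositions
\begin{equation}\label{eq: guts}
S^3\backslash N(K)\stackrel{S}{\leadsto}(M',\ga')\stackrel{A}{\leadsto}(M,\ga)\sqcup(M_1,\ga_1).
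\end{equation}
Here $S$ is a family of minimal-genus Seifert surfaces and $A$ is a family of non-trivial product annuli, each maximal subject to its members being disjoint and mutually non-parallel. The product components of the result form $(M_1,\ga_1)$, and the remaining components form $(M,\ga)$.

\begin{defn}[\cite{AZ}]
The sutured manifold $(M,\ga)$ is the {\bf guts} of $K$. By \cite[Theorem 1.1]{AZ}, it depends only on $K$.
\end{defn}

The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[Li-Ye \cite{LY}]\label{thm: main}
A knot $K\subset S^3$ is nearly fibered if and only if, possibly after reversing the orientation, its guts $(M,\ga)$ is one of the following.
\begin{enumerate}
\item[(M1)] A solid torus with four longitudinal sutures.
\item[(M2)] A solid torus with two sutures of slope $2$, {\it i.e.}, of winding number $2$.
\item[(M3)] The complement of the right-handed trefoil with two sutures of slope $2$.
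\end{enumerate}
\end{thm}

The proof in \cite{LY} begins by using a theorem of Ghosh-Li \cite{GL} to show that $\partial M$ is a torus, and we keep this step. The main task is then to treat the complement of a non-trivial knot $J$, which is done there in two cases. Sutures of slope $0$ are excluded by comparing the gradings of two stabilized Seifert surfaces. For the other slopes, a dimension inequality for tangles and a parity argument with two exact triangles show that a Dehn filling of $M$ is an instanton L-space. The knot and the slope are then identified by Baldwin-Sivek's theorem on instanton L-space knots \cite{BSLspace} and their surgery computations \cite{BSconc}.

The argument below has a single case and needs no information about the Floer homology of non-trivial surgeries on $J$. The theorem of Ghosh-Li also says that the two generators of $SHI(M,\ga)$ lie in different gradings, so the Euler characteristic forces the slope to be $\pm2/q$ with $q\geq1$. For the cable $C$ of $J$ with this slope, a short computation with the Alexander polynomial gives
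\[
2q\geq 2g(C)=2q\cdot g(J)+q-1.
\]
Thus $q=1$ and $g(J)=1$ at once. The inputs used in place of the L-space theorem are the formulas (F5)--(F7) below, which hold for every knot.

\section{Proofs and comments}

For a balanced sutured manifold $(N,\delta)$, write $d(N,\delta)=\dim SHI(N,\delta)$. Properly embedded surfaces give $SHI(N,\delta)$ a grading by $\mathbb{Z}^{b_1(N)}$, defined up to a shift \cite{Lidirect,GL}. For a knot $J\subset S^3$, let $V(J,p/q)$ be the sutured instanton homology of $S^3\backslash N(J)$ with two sutures in the classes $\pm(p\mu+q\lambda)$, and let $d(J,p/q)$ be its dimension. We use the following known results.

\begin{enumerate}
\item[(F1)] The number $d$ is multiplicative under disjoint union. It is preserved by decomposition along a horizontal surface, a product disk, or a product annulus whose two boundary circles are non-zero in $H_1(R_+)$ and $H_1(R_-)$ \cite[Sections 6 and 7.5, in particular Propositions 6.5--6.7]{KM}. It is preserved by orientation reversal \cite[Theorem 1.2]{Ligluing}. For the complement of a minimal-genus Seifert surface of a knot $J$, it equals $\dim KHI(S^3,J,g(J))$ \cite[proof of Proposition 7.16]{KM}.

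\item[(F2)] If $(N,\delta)$ is taut, then $d(N,\delta)\geq1$ \cite[Theorem 7.12]{KM}. If also $H_2(N)=0$, then equality holds exactly when $(N,\delta)$ is a product \cite[Theorem 1.2]{GL}.

\item[(F3)] Suppose $(N,\delta)$ is connected, taut, horizontally prime and not a product, contains no non-trivial product annulus, and has $H_2(N)=0$. Then the gradings in which $SHI(N,\delta)$ is non-zero have a convex hull of dimension $b_1(N)$ \cite[Corollary 1.16]{GL}. (The further hypothesis there, that there is no essential product disk, holds by \cite[Lemma 2.13]{Juh}.)

\item[(F4)] A solid torus with $2k$ parallel essential sutures of winding number $w\geq0$ has $d=2^{k-1}w$ \cite[Section 4.3]{Lidirect}.

\item[(F5)] Up to a factor $\pm t^j$, the graded Euler characteristic of $V(J,p/q)$ is
\[
\Delta_J(t)\cdot\frac{t^p-1}{t-1}.
\]
This is \cite[Theorem 1.6]{LYeuler}, applied to the core of the $p/q$-surgery.

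\item[(F6)] For an integer $n\geq1$, the highest and lowest non-zero summands of $V(J,n)$ are both isomorphic to $KHI(S^3,J,g(J))$, and their gradings differ by $2g(J)+n-1$. These are the extreme gradings of the bypass triangles of \cite{Lidirect}; see \cite[Section 2.2]{LYsurgery}.

\item[(F7)] For each knot $J$ there is an integer $\tau$ with $|\tau|\leq g(J)$ such that
\[
d(J,n)=d(J,2\tau)+|n-2\tau|\quad\text{for all }n\in\mathbb{Z}.
\]
See \cite[Corollary 1.3 and Section 5.2]{GLW}, and \cite[Remark 1.10]{LYsurgery} for this formulation.
\end{enumerate}

The annuli in \eqref{eq: guts} need not satisfy the homological condition in (F1). The next lemma removes that condition. It is used implicitly in \cite{LY} as well, and we verify it from (F1) after the main proof.

\begin{lem}\label{lem: annulus}
If $(N,\delta)$ is taut and $H_2(N)=0$, then decomposition along any incompressible product annulus preserves $d$.
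\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The complement of a minimal-genus Seifert surface is taut, and tautness survives decomposition along horizontal surfaces and incompressible product annuli \cite{Gab,Juh}. All pieces obtained in this way have $H_2=0$. Indeed, by Alexander duality this says that the complement in $S^3$ is connected, which remains true when we cut along a surface without closed components. Every member of $S$ after the first is horizontal in the complement of the first. Hence (F1), (F2) and Lemma \ref{lem: annulus} give
\begin{equation}\label{eq: top}
\dim KHI(S^3,K,g(K))=d(M,\ga)
\end{equation}
for every knot $K$, where the right side is $1$ if $M$ is empty.

Suppose that $K$ is nearly fibered, so $d(M,\ga)=2$. By (F2), each component of $M$ has $d\geq2$, so $M$ is connected. A horizontal surface cuts $M$ into two parts, one of which has $d=1$ and is thus a product. So $(M,\ga)$ is horizontally prime. It has no non-trivial product annulus, by the maximality of $A$. Therefore (F3) applies and gives $b_1(M)\leq1$.

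Since $M$ and its complement in $S^3$ are connected, $\partial M$ is connected and has genus $b_1(M)$. A taut sutured ball is a product, so $b_1(M)=1$ and $\partial M$ is a torus. By (F3) again,
\begin{equation}\label{eq: two gradings}
SHI(M,\ga)\text{ consists of two copies of $\mathbb{C}$ in different gradings.}
\end{equation}
By tautness, the sutures are parallel essential curves. If $M$ is a solid torus, then (F4) leaves only (M1) and (M2).

Otherwise $\partial M$ bounds a solid torus on its other side, so $M=S^3\backslash N(J)$ for a non-trivial knot $J$. There are just two sutures. If there were more, we could take an annulus in $\partial M$ containing three consecutive sutures and push it into $M$. The resulting product annulus would be non-trivial, as it has three sutures on one side and a copy of $M$ on the other.

Let $p/q$ be the slope of $\ga$. By \eqref{eq: two gradings} and (F5),
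\begin{equation}\label{eq: binomial}
\Delta_J(t)\cdot\frac{t^p-1}{t-1}=\pm t^a\pm t^b\quad\text{with }a\neq b.
\end{equation}
The right side is not the zero polynomial, so $p\neq0$. Setting $t=1$ then gives $|p|=2$. After reversing the orientation if necessary, we have
\[
d(J,2/q)=2\quad\text{for some odd }q\geq1.
\]
The first claim converts this into a statement about an integer slope.

\begin{claim}\label{claim: cable}
Let $L\subset S^3$ be any knot, let $p,q\geq1$ be coprime, and let $C\subset\partial N(L)$ be a curve of slope $p/q$, viewed as a knot in $S^3$. Then
\[
d(C,pq)=q\cdot d(L,p/q).
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: cable}]
The annulus $\partial N(L)\backslash N(C)$ meets $\partial N(C)$ in two curves of slope $pq$. Place the two sutures of slope $pq$ so that they alternate with these curves. The annulus is then a product annulus bounded by the cores of $R_+$ and $R_-$. Decomposing along it yields $S^3\backslash N(L)$ and $N(L)$, each with two sutures parallel to $C$. On the solid torus $N(L)$ they have winding number $q$. Now apply (F1) and (F4).
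\end{proof}

\begin{claim}\label{claim: genus}
If $C\subset S^3$ is a knot and $d(C,n)=n$ for an integer $n\geq1$, then $n\geq2g(C)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: genus}]
Put $m=2g(C)-1$ and suppose $n\leq m$. By (F7), raising the slope by one raises the dimension by at most one, so $d(C,m)\leq m$. Normalize the Alexander polynomial as
\[
\Delta_C(t)=a_0+a_1t+\dots+a_et^e,\qquad a_0=a_e\neq0,\qquad\Delta_C(1)=1.
\]
By (F5), after a shift of gradings and up to sign, the Euler characteristic of $V(C,m)$ is
\[
P(t)=\Delta_C(t)\cdot(1+t+\dots+t^{m-1}).
\]
Each coefficient of $P$ is at most the dimension of the corresponding summand, and the coefficients add up to $m\geq d(C,m)$. So each coefficient equals that dimension. In particular no coefficient is negative, and $a_0\geq1$. Moreover, (F6) gives $\deg P=2g(C)+m-1$, so $e=2g(C)=m+1$. The coefficient of $t^m$ in $P$ is therefore
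\[
a_1+\dots+a_m=\Delta_C(1)-a_0-a_e=1-2a_0<0,
\]
which is a contradiction.
\end{proof}

Now let $C\subset\partial N(J)$ have slope $2/q$. Claim \ref{claim: cable} gives $d(C,2q)=2q$. Claim \ref{claim: genus} and Schubert's formula for the genus of a cable \cite{Sch} give
\[
2q\geq2g(C)=2q\cdot g(J)+q-1.
\]
As $g(J)\geq1$, it follows that $q=1$ and $g(J)=1$.

Since $d(J,2)=2$, (F6) shows that $KHI(S^3,J,1)\cong\mathbb{C}$, so $J$ is fibered by (F1) and (F2). The fibered knots of genus one are the two trefoils and the figure eight \cite{BZ}. The figure eight violates \eqref{eq: binomial}, because $(1-3t+t^2)(1+t)$ has four terms. So $J$ is a trefoil.

Let $T$ be the right-handed trefoil. It is the curve of slope $3/2$ around the unknot, so Claim \ref{claim: cable} and (F4) give $d(T,6)=2\cdot3=6$. Then (F7) gives $d(T,2\tau)=2\tau$ with $|\tau|\leq1$. This dimension is positive by (F2), so $\tau=1$ and
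\begin{equation}\label{eq: trefoil}
d(T,2)=2,\qquad d(T,-2)=6.
\end{equation}
By the second equality, the left-handed trefoil has dimension $6$ at slope $2$. Hence $J=T$, and $(M,\ga)$ is the model (M3).

Conversely, all three models have $d=2$, by (F4) and \eqref{eq: trefoil}, and so do their orientation reversals. By \eqref{eq: top}, a knot having one of them as its guts is nearly fibered.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: annulus}]
We omit the sutures from the notation. Let $A$ be the annulus, let $c_\pm=A\cap R_\pm$, and let $N'$ be the decomposed manifold, which is taut. If both classes $[c_\pm]\in H_1(R_\pm)$ are non-zero, then (F1) applies directly. If just one vanishes, say $[c_+]$, double $N$ along $R_+$. The doubled annulus satisfies the condition in (F1), and decomposing along it gives the double of $N'$. In each double the middle surface is horizontal, so $d(N)^2=d(N')^2$.

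Suppose finally that $c_\pm$ bound subsurfaces $B_\pm\subset R_\pm$. These are not disks. Since $H_2(N)=0$, the closed surface $B_+\cup A\cup B_-$ bounds a region $N_2$. Thus $N'=N_1\sqcup N_2$, and $\chi(B_+)=\chi(B_-)$ by tautness. A push-off of $(R_+\backslash B_+)\cup A\cup B_-$ is then a horizontal surface, and it cuts $N$ into
\[
N_1\cup(B_-\times I)\quad\text{and}\quad N_2\cup\big((R_+\backslash B_+)\times I\big).
\]
Apart from product components, each of these is $N_i$ with a product $F\times I$ attached along one suture, where $F$ is connected and not a disk. If $\partial F$ is connected, first decompose along $b\times I$ for a non-separating curve $b\subset F$, as (F1) allows. Once $F$ has a free boundary component, product disks cut $F\times I$ down to a collar of the suture. Hence $d(N)=d(N_1)\cdot d(N_2)=d(N')$.
\end{proof}

\begin{rem}
We close with two comments on the background of the claims.
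\begin{enumerate}
\item Claim \ref{claim: cable} is a sutured counterpart of Gordon's description of the $pq$-surgery on a cable as the connected sum of a lens space and the $p/q$-surgery on the companion \cite{Gor}. Hedden \cite{Hedcable} used that description to produce L-space surgeries on cables. Cabling annuli also appear as product annuli in \cite{BSnearly}.
\item The two claims and Schubert's formula show more generally that, for a non-trivial knot $J$ and coprime $p,q\geq1$, the equality $d(J,p/q)=p$ implies
\[
pq\geq2q\cdot g(J)+(p-1)(q-1),\quad\text{that is,}\quad p/q>2g(J)-1.
\]
This bound is familiar in Heegaard Floer theory, where it goes back to Hedden \cite{HedBerge} and Rasmussen \cite{Ras}. What this note contributes is the short derivation, and its use together with \eqref{eq: two gradings} to classify the guts.
\end{enumerate}
\end{rem}

\end{document}
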